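\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\low}[1]{\lfloor #1\rfloor}
\newcommand{\eps}{\varepsilon}

\title{Deciding Equivalence of Nominal Deterministic Pushdown Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S\'enizergues proved that language equivalence is decidable for
deterministic pushdown automata over a finite alphabet. Nominal pushdown
automata, also known as pushdown register automata, read an infinite
alphabet of names, which they can store on the stack and compare for
equality. This paper shows that equivalence is decidable for
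deterministic automata of this kind. If each state, letter, and stack
symbol holds at most $r$ names, then two inequivalent automata already
differ on a word with at most $20r$ distinct names. More generally, two
weighted nominal grammars with at most $s$ names per rule, and finitely
many derivations per word, are equivalent as soon as they agree on words
over $4s$ names. The proof uses a translation which lists names as
explicit arguments, together with a linear
independence theorem for set partitions. We also deduce that equivalence,
inclusion, and universality of unambiguous register automata are
PSPACE-complete.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Automata over infinite alphabets model systems which store and compare
names such as identifiers, references, or nonces. One way to define them
is to equip a classical machine with {\em registers}
\cite{kaminski94,cheng98}. Another is to keep the classical definition
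and replace its finite sets with {\em orbit-finite nominal sets}
\cite{bkl14}. In either form, the addition of names can destroy
decidability. For instance, universality is undecidable for
nondeterministic register automata, even without a stack \cite{neven04}.

A central result on finite alphabets is the decidability of equivalence
for deterministic pushdown automata \cite{senizergues01,stirling02}. Does
it survive the addition of names? Murawski, Ramsay, and Tzevelekos showed
that reachability is decidable for pushdown register automata
\cite{mrt17}, and that bisimilarity of nondeterministic ones is not
\cite{mrt15}. Deterministic automata whose stacks move in step can be
compared by a product construction, which has been used to decide program
equivalences \cite{mt12}. As far as we know, the general deterministic
case has remained open. We prove that it is decidable. Our method also
shows that equivalence of unambiguous register automata is
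PSPACE-complete. A series of papers \cite{mottet19,barloy21,cmq21,bkm21}
had lowered the upper bound for that problem to EXPTIME.

Our encoding of names resembles Gacek's translation from nominal to higher-order
specifications \cite{gacek10}. Its main device is {\em raising}
\cite{miller92}: an object which may silently depend on the names
$\vec a$ is rewritten as a symbol applied to $\vec a$, and the names are
bound by the $\nabla$-quantifier. Argument lists have two benefits for us. First,
names in a nominal set can only be permuted, whereas names in an argument
list can also be merged. Second, a subderivation can constrain the names
outside it only through a short argument list. Gacek also points out that
the power to tell names apart conflicts with closure under substitution.
We resolve this conflict by counting, which turns a raised specification
into a signed sum of conditions that are closed under substitution.

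A small example shows the steps. The following rules, taken for all names
$a\neq b$, generate certain palindromes.
\[
  X \to a\ Y(a)\ a \qquad Y(a) \to b\ Y(b)\ b \qquad Y(a)\to\eps
\]
The middle family of rules becomes the single clause
$\nabla x,y.\,[Y\,x \to y\ (Y\,y)\ y]$, where $\nabla$ ranges over distinct
names. The number of derivations of a word $b_1b_2b_3b_4$ is
\[
  [b_1=b_4 \land b_2=b_3] \;-\; [b_1=b_2=b_3=b_4].
\]
Each term says that the word is constant on the blocks of a partition of
its positions. We will show that a grammar with $s$ names per rule only
produces partitions which split into $s$ noncrossing families. We will
then show that such terms remain linearly independent when only $4s$
names are available, however long the word is. A difference between two
grammars is therefore visible over a fixed finite alphabet.

It was known that a run of {\em one} pushdown register automaton can be
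reproduced with few names \cite{mrt17}. That argument does not extend to
two automata with independent stacks, since the two runs on a given word
can together force any number of names to be distinct. In fact the
analogue of our bound for language inclusion is false, as we show in
Section~\ref{sec:limits}.

We define nominal grammars in Section~\ref{sec:nominal}, raised grammars
in Section~\ref{sec:raised}, and the translation between them in
Section~\ref{sec:translation}. Section~\ref{sec:bound} bounds the number
of names, Section~\ref{sec:deciding} derives the decision procedures, and
Section~\ref{sec:conc} discusses related work and remaining questions.

\section{Nominal Grammars}
\label{sec:nominal}

Fix a countably infinite set $\A$ of {\em names}. A {\em nominal set} is
a set with an action of the finite permutations of $\A$ in which every
element $x$ has a finite support, that is, a finite set of names whose
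pointwise stabilizer fixes $x$. A subset or function is {\em equivariant}
if it is preserved by the action. A nominal set is {\em orbit-finite} if
it has finitely many orbits.

We use the following standard facts \cite{pitts13,bkl14}. Each $x$ has a
least support $\supp(x)$. The element $\pi\cdot x$ depends only on the
restriction of $\pi$ to $\supp(x)$, and its support is $\pi(\supp(x))$.
The support of a tuple, word, or finite labeled tree is the union of the
supports of its entries. An equivariant partial function $f$ satisfies
$\supp(f(x))\subseteq\supp(x)$. Orbit-finite sets are closed under finite
unions, finite products, and equivariant subsets.

The {\em dimension} of an orbit-finite set $X$ is the largest size of a
least support in $X$. For a finite set $S$ of names we put
$X|_S=\{x\in X\mid \supp(x)\subseteq S\}$. An orbit of dimension $d$
contributes at most $|S|^d$ elements to $X|_S$, so this set is finite.

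A {\em nominal grammar} $G$ consists of disjoint orbit-finite sets
$\Sigma$ of letters and $N$ of nonterminals, a start nonterminal with
empty support, and an equivariant, orbit-finite set of rules
\[
  x_0 \to x_1\cdots x_l \qquad
  (l\geq 0,\ x_0\in N,\ x_1,\ldots,x_l\in N\cup\Sigma).
\]
Each rule has a rational {\em weight} which depends only on its orbit.
The {\em width} of $G$ is the dimension of its set of rules. Throughout,
$s\geq 1$ is an upper bound on the width.

A {\em derivation} is a finite ordered tree labeled with rules. The left
side at the root is the start nonterminal. The children of a node
correspond, in order, to the occurrences of nonterminals on its right
side, and have these nonterminals as their left sides. A derivation
yields a word in the usual way, and its weight is the product of the
weights at its nodes.

We call $G$ {\em finitary} if every word has finitely many derivations.
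We then write $\sem{G}(w)$ for the sum of the weights of the derivations
of $w$. We call $G$ {\em unambiguous} if all weights are $1$ and no word
has two derivations. In that case $\sem{G}$ is the characteristic
function of the language of $G$.

\begin{lemma}
\label{lem:support}
If $G$ is finitary and $D$ is a derivation of $w$, then
$\supp(D)\subseteq\supp(w)$.
\end{lemma}
\begin{proof}
Suppose $a\in\supp(D)\setminus\supp(w)$. For each name $b$ outside
$\supp(D)\cup\supp(w)$, the tree $(a\ b)\cdot D$ is a derivation of $w$.
These infinitely many derivations have different supports, so $G$ is not
finitary.
\end{proof}

\section{Raised Grammars}
\label{sec:raised}

A {\em raised grammar} has finitely many terminal and nonterminal {\em
symbols}, each with an arity, and a start symbol of arity zero. It has
finitely many weighted {\em clauses} of the form
\[
  \nabla \vec z.\,[\,p_0\,\vec u_0 \to
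     (p_1\,\vec u_1)\cdots(p_l\,\vec u_l)\,].
\]
Here $p_0$ is a nonterminal symbol, each $\vec u_j$ is a list of
variables from $\vec z$ whose length is the arity of $p_j$, and every
variable of $\vec z$ occurs in some $\vec u_j$. No two clauses differ
only by a renaming of variables.

An {\em instance} of a clause is obtained by replacing $\vec z$ with
pairwise distinct names. An instance determines both its clause and the
replacement. The instances are the rules of a nominal grammar, whose
width is the largest number of variables in a clause. Thus the notions of
Section~\ref{sec:nominal} apply to raised grammars.

The letters of a raised grammar are all expressions $p\,\vec b$ with $p$
a terminal symbol and $\vec b$ a list of names of the right length, {\em
repetitions allowed}. A word is therefore given by two independent pieces
of data. One is its {\em shape} $\sigma$, the sequence of its symbols.
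The other is the list $\vec b\in\A^n$ of all its arguments from left to
right, where $n$ is the total arity of $\sigma$. We write the word as
$\sigma(\vec b)$ and call the elements of $[n]=\{1,\ldots,n\}$ its {\em
positions}.

For a partition $P$ of $[n]$, let $|P|$ be its number of blocks, and let
\[
  \delta_P(\vec b)=
  \begin{cases}
    1 & \text{if $b_i=b_j$ whenever $i$ and $j$ lie in the same block,}\\
    0 & \text{otherwise.}
  \end{cases}
\]
Different blocks are not required to carry different names. Two distinct
blocks {\em cross} if there are $i<i'<j<j'$ with $i,j$ in one and $i',j'$
in the other. A partition is {\em noncrossing} if no two blocks cross. It
is an {\em $s$-page partition} if each block can be assigned a {\em page}
in $[s]$ so that no two blocks on the same page cross.

\section{The Translation}
\label{sec:translation}

Let $G$ be a nominal grammar. For each orbit $o$ of $\Sigma\cup N$,
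choose an element $x_o$ and a list $\vec a_o$ which enumerates its
support. We use $o$ as a symbol whose arity is the length of $\vec a_o$.
For a list $\vec b$ of distinct names of that length, define
\[
  \low{o\,\vec b}=\pi\cdot x_o
  \qquad\text{for any permutation $\pi$ with $\pi(\vec a_o)=\vec b$.}
\]
This is well defined and equivariant. We call $o\,\vec b$ a {\em
presentation} of $\low{o\,\vec b}$. The arguments of a presentation of
$x$ enumerate $\supp(x)$. By equivariance, all elements of $o$ have the
same finite number $g_o\geq 1$ of presentations. When two grammars share
an alphabet, we make the same choices for its orbits in both.

The translation $\phi(G)$ has the following rules. For every rule
$x_0\to x_1\cdots x_l$ of $G$, with weight $c$, and every choice of a
presentation $o_j\,\vec b_j$ of $x_j$ for $j=0,\ldots,l$, it has the rule
\[
  o_0\,\vec b_0\to(o_1\,\vec b_1)\cdots(o_l\,\vec b_l)
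  \qquad\text{with weight } c/g_{o_0}.
\]
These rules form an equivariant set. It is orbit-finite because each rule
of $G$ gives rise to finitely many of them. Each orbit is the set of
instances of one clause, found by replacing the names in any member with
$\nabla$-bound variables. Hence $\phi(G)$ is a raised grammar with the
same width as $G$.

\subsection{Examples}

For the grammar of the introduction every $g_o$ is $1$, and the
translation just replaces names with variables. Weights are needed when
nonterminals have symmetries. Suppose that $T\{a,b\}$ holds an unordered
pair of distinct names and has the rules $T\{a,b\}\to a$ of weight $1$.
This nonterminal has the two presentations $T\,a\,b$ and $T\,b\,a$.
Leaving the terminal symbol implicit, we obtain the clauses
\[
  \nabla x,y.\,[T\,x\,y\to x] \qquad\qquad \nabla x,y.\,[T\,x\,y\to y],
\]
each with weight $1/2$. The weight compensates for the two ways in which
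the parent rule can present $T\{a,b\}$.

\subsection{Correctness}

Call a word $u$ of $\phi(G)$ {\em proper} if no single letter of $u$ has
a repeated argument. For such a word, $\low{u}\in\Sigma^*$ is defined
letter by letter. Every word in $\Sigma^*$ has this form.

\begin{lemma}
\label{lem:correct}
If $G$ is finitary then so is $\phi(G)$. Moreover,
$\sem{\phi(G)}(u)=\sem{G}(\low{u})$ if $u$ is proper, and
$\sem{\phi(G)}(u)=0$ otherwise.
\end{lemma}
\begin{proof}
Only proper words have derivations in $\phi(G)$. Let $u$ be proper.
Applying $\low{\cdot}$ throughout a derivation of $u$ gives a derivation
of $\low u$ in $G$. Conversely, fix a derivation $D$ of $\low u$. To lift
it to a derivation of $u$, we choose independently at each node $v$ a
presentation of the left side, which lies in some orbit $o(v)$. The
nonterminals on the right sides are then fixed by the choices at the
children, and the letters are fixed by $u$. So $D$ has exactly
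$\prod_v g_{o(v)}$ lifts, and each has the weight of $D$ divided by that
number.
\end{proof}

\subsection{Eliminating freshness}

The only negative conditions in a raised grammar say that the variables
of a clause denote distinct names. We remove them by
inclusion--exclusion, as in Whitney's expansion of the chromatic
polynomial \cite{whitney32}.

\begin{lemma}
\label{lem:expand}
Let $H$ be a finitary raised grammar of width at most $s$, let $\sigma$
be a shape with $n$ positions, and let $K$ be a finite nonempty set of
names. There are rationals $c_P$, indexed by the $s$-page partitions of
$[n]$, such that
\[
  \sem{H}(\sigma(\vec b))=\sum_P c_P\,\delta_P(\vec b)
  \qquad\text{for all }\vec b\in K^n.
\]
\end{lemma}
\begin{proof}
The {\em skeleton} of a derivation is the tree obtained by replacing each
rule with its clause. Since $K^n$ is finite and $H$ is finitary, the
derivations of the words $\sigma(\vec b)$ with $\vec b\in K^n$ have
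finitely many skeletons. A skeleton determines the weight. It therefore
suffices to fix one of these skeletons, $t$, and to expand the number of
derivations of $\sigma(\vec b)$ with skeleton $t$.

Rename the variables of $t$ so that different nodes have disjoint sets of
variables, and let $Z$ be the set of all of them. Each position $i$ is
emitted by some node as an occurrence of one of its variables, say
$z(i)$. Let $E$ consist of the pairs $\{z,z'\}$ such that, for some $j$,
$z$ is the $j$th argument of a nonterminal on the right side at a node
and $z'$ is the $j$th argument of the left side at the corresponding
child. Let $F$ consist of the pairs of distinct variables of the same
node.

By Lemma~\ref{lem:support}, a derivation of $\sigma(\vec b)$ uses only
names in $K$. Hence those with skeleton $t$ correspond bijectively to the
maps $\theta:Z\to K$ which satisfy $\theta(z(i))=b_i$ for all $i$, take
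equal values on each pair in $E$, and take different values on each pair
in $F$. By inclusion--exclusion their number is
\[
  \sum_{J\subseteq F}(-1)^{|J|}\,|K|^{h(J)}\,\delta_{P(J)}(\vec b).
\]
Here $i$ and $j$ share a block of $P(J)$ when $z(i)$ and $z(j)$ lie in
the same component of the graph $(Z,E\cup J)$, and $h(J)$ is the number
of components containing no $z(i)$. It remains to show that $P(J)$ is an
$s$-page partition.

For a component $C$, let $t_C$ be the set of nodes which have a variable
in $C$. Every edge of $E\cup J$ joins variables of the same node or of
adjacent nodes. So $t_C$ is connected, and it has a unique top node. Each
node has at most $s$ variables and thus lies in at most $s$ of the sets
$t_C$.

We assign pages greedily, as is usual for subtrees of a tree
\cite{gavril74}. Process the components in order of nondecreasing depth
of their top nodes. If $C$ precedes $C'$ and $t_C$ meets $t_{C'}$, then
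$t_C$ contains the top node of $t_{C'}$. For a given $C'$ there are at
most $s-1$ such $C$. Hence we can choose pages in $[s]$ so that
components on the same page have disjoint sets of nodes.

Finally, let $C$ precede $C'$ on the same page, and let $v$ be the top
node of $t_{C'}$. The connected set $t_C$ omits $v$ and has its top no
deeper than $v$. It therefore omits the whole subtree rooted at $v$. The
positions emitted in this subtree form an interval, which contains all
positions of $C'$ and none of $C$. So the corresponding blocks do not
cross.
\end{proof}

\section{Bounding the Number of Names}
\label{sec:bound}

Over a set of $k$ names, the functions $\delta_P$ are linearly dependent
as soon as $n>k$, because $\prod_{i<j}(1-[b_i=b_j])$ then vanishes. We
show that for $k=4s$ there is no dependency among the $s$-page
partitions. We begin with an extremal property of noncrossing partitions.

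An {\em arc} of a partition of a finite set of integers is a pair $(i,j)$
such that $i<j$ are consecutive elements of one block. Define
\[
  \spn(P)=\sum_{B\in P}(\max B-\min B),
  \qquad\qquad
  m(P)=\sum_{(i,j)\text{ an arc of }P} i\cdot j .
\]

\begin{lemma}
\label{lem:arcs}
Let $P\neq P'$ be partitions of the same finite set of integers, with the
same set of block minima and the same set of block maxima. If $P$ is
noncrossing, then $m(P')>m(P)$.
\end{lemma}
\begin{proof}
Let $O$ be the set of elements which are not block maxima, and $C$ the
set of those which are not block minima. A {\em linking} is a bijection
from $O$ to $C$, viewed as a set of pairs $(i,j)$, in which always $i<j$.
The arcs of $P$ and of $P'$ form two different linkings. We show that the
first is the unique linking which minimizes $\sum i\cdot j$.

Suppose a linking has a crossing, that is, pairs $(i,j)$ and $(i',j')$
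with $i<i'<j<j'$. Replacing them with $(i,j')$ and $(i',j)$ gives a
linking and lowers the sum by $(i'-i)(j'-j)>0$. So a minimizer has no
crossing.

There is at most one linking without a crossing. Indeed, let $j$ be the
least element of $C$ and $i$ the greatest element of $O$ below $j$. If
$j$ were linked to some $i_0<i$, then $i$ would be linked to some $j'>j$,
which gives a crossing. Thus $i$ is linked to $j$. Remove $i$ from $O$
and $j$ from $C$, and repeat. Since the arcs of $P$ have no crossing,
they form the unique minimizer.
\end{proof}

For a nonzero rational $c$, let $v_2(c)$ be the exponent of $2$ in $c$. A
finite sum of nonzero rationals is nonzero if one term has a strictly
smaller value of $v_2$ than all the others.

\begin{lemma}[Independence]
\label{lem:indep}
Let $S$ be a set of $4s$ names. For every $n$, the functions
$\delta_P:S^n\to\Q$, where $P$ ranges over the $s$-page partitions of
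$[n]$, are linearly independent.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be a nonempty set of $s$-page partitions and let
$f=\sum_{P\in\mathcal P}c_P\delta_P$ with every $c_P\neq0$. We find a set
$U\subseteq S^n$ over which the sum of $f$ is nonzero.

Choose $P\in\mathcal P$ as follows:
\begin{enumerate}
\item[(i)] $v_2(c_P)+|P|$ is as small as possible;
\item[(ii)] subject to (i), $\spn(P)$ is as large as possible;
\item[(iii)] subject to (i) and (ii), $m(P)$ is as large as possible.
\end{enumerate}
Fix an assignment of pages for $P$, and let $p(i)$ be the page of the
block containing $i$. Let $M^-$ and $M^+$ be the sets of block minima and
block maxima of $P$. Identify $S$ with $[s]\times\{0,1\}\times\{0,1\}$,
and let $U$ consist of all $\vec b$ of the form
\[
  b_i=(p(i),\alpha_i,\beta_i),
  \qquad \alpha_i=0\text{ for }i\in M^-,
  \qquad \beta_i=0\text{ for }i\in M^+ .
\]

For $P'\in\mathcal P$ put $N(P')=\sum_{\vec b\in U}\delta_{P'}(\vec b)$.
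This is zero unless $p$ is constant on each block of $P'$. In the latter
case, a block has a free choice of $\alpha$ exactly when it misses $M^-$,
and a free choice of $\beta$ exactly when it misses $M^+$. So
$N(P')=2^{e(P')}$, where
\[
  e(P')=|\{B\in P'\mid B\cap M^-=\emptyset\}|
       +|\{B\in P'\mid B\cap M^+=\emptyset\}| .
\]
In particular $N(P)=1$. The sum of $f$ over $U$ is
$\sum_{P'}c_{P'}N(P')$, so it suffices to prove that
\[
  v_2(c_{P'})+e(P')>v_2(c_P)
  \qquad\text{whenever $P'\in\mathcal P$, $P'\neq P$, and $N(P')\neq0$.}
\]

Suppose this fails for $P'$, and put $d=|P'|-|P|$. By the failure and by
(i),
\[
  v_2(c_{P'})+e(P')\;\leq\; v_2(c_P)\;\leq\; v_2(c_{P'})+d ,
\]
so $e(P')\leq d$. On the other hand, at most $|P|$ blocks of $P'$ meet
$M^-$, and likewise for $M^+$. Thus $e(P')\geq\max(0,2d)$. It follows
that $d=e(P')=0$ and $v_2(c_{P'})=v_2(c_P)$. In particular, $P'$ also
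attains the minimum in (i).

Now $P'$ has $|M^-|=|M^+|$ blocks, and each of them meets both sets. So
each block $B$ of $P'$ contains exactly one element $i_B$ of $M^-$ and
exactly one element $j_B$ of $M^+$. Since $\min B\leq i_B$ and
$\max B\geq j_B$, we have
\[
  \spn(P')\;\geq\;\sum_{j\in M^+}j-\sum_{i\in M^-}i\;=\;\spn(P).
\]
By (ii) equality holds. Hence $\min B=i_B$ and $\max B=j_B$ for all $B$,
and $P'$ has the same block minima and maxima as $P$.

Both partitions restrict to each set $p^{-1}(k)$, because $p$ is constant
on their blocks. On each such set the restriction of $P$ is noncrossing,
and on at least one the two restrictions differ. Applying
Lemma~\ref{lem:arcs} page by page gives $m(P')>m(P)$. This contradicts
(iii).
\end{proof}

\begin{theorem}
\label{thm:names}
Let $G_1$ and $G_2$ be finitary nominal grammars over $\Sigma$ of width
at most $s$, and let $S$ be any set of $4s$ names. If $\sem{G_1}$ and
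$\sem{G_2}$ differ on a word, then they differ on a word of the same
length over $\Sigma|_S$.
\end{theorem}
\begin{proof}
Suppose they differ on $w$. Write $w=\low{\sigma(\vec a)}$, where
$\sigma$ has $n$ positions, and let $K=S\cup\supp(w)$. For $\vec b\in K^n$
put
\[
  f(\vec b)=\sem{\phi(G_1)}(\sigma(\vec b))
           -\sem{\phi(G_2)}(\sigma(\vec b)).
\]
By Lemmas~\ref{lem:correct} and~\ref{lem:expand}, $f$ is a linear
combination of the $\delta_P$ for $s$-page partitions $P$, and
$f(\vec a)\neq0$. So some coefficient is nonzero. By
Lemma~\ref{lem:indep} there is $\vec b\in S^n$ with $f(\vec b)\neq0$. By
Lemma~\ref{lem:correct} the word $\sigma(\vec b)$ is proper, and the two
grammars differ on $\low{\sigma(\vec b)}$.
\end{proof}

The bound is optimal up to the factor $4$. A single clause of width $s$
generates the words consisting of $s$ distinct names, and fewer than $s$
names cannot tell this grammar from the empty one.

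\section{Deciding Equivalence}
\label{sec:deciding}

Theorem~\ref{thm:names} lets us apply classical algorithms to finite
restrictions. We assume any of the usual finite descriptions of the input
\cite{bkl14}. An orbit can be given by its dimension, in unary, and the
group of permutations of argument places which leave $\low{o\,\vec b}$
unchanged. An equivariant relation can be given by one member of each
orbit. Alternatively, one can use registers and Boolean combinations of
equalities.

\subsection{Deterministic pushdown automata}

A {\em nominal deterministic pushdown automaton} $A$ has orbit-finite
sets $Q$ of states, $\Sigma$ of letters, and $\Gamma$ of stack symbols.
It has an initial state $q_{\rm in}$ and an initial stack symbol
$Z_{\rm in}$, both with empty support, an equivariant set of final
states, and an equivariant partial function
\[
  \Delta:Q\times(\Sigma\cup\{\eps\})\times\Gamma
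     \rightharpoonup Q\times\Gamma^{\leq2}.
\]
If $\Delta(q,\eps,Z)$ is defined, then $\Delta(q,a,Z)$ is undefined for
every letter $a$. A move replaces the state and the top stack symbol as
$\Delta$ prescribes. The language $L(A)$ consists of the words which can
be read in full by a run ending in a final state. The {\em dimension} of
$A$ is the largest of the dimensions of $Q$, $\Sigma$, and $\Gamma$.

Deterministic pushdown register automata are the case in which these
three sets consist of tuples of names with labels from a finite set.
There is no restriction on $\eps$-moves, on copying names, or on
comparing stored names. Longer pushes can be split using intermediate
states. Finitely many distinguished names, such as initial register
contents, can be supplied by an extra first letter and kept in the state.

For a finite set $S$ of names, let $A|_S$ be the restriction of $A$ to
$Q|_S$, $\Sigma|_S$, and $\Gamma|_S$. Since $\Delta$ does not enlarge
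supports, $A|_S$ is an ordinary deterministic pushdown automaton, and its
language is $L(A)\cap(\Sigma|_S)^*$.

\begin{lemma}
\label{lem:grammar}
If $A$ has dimension at most $r$, then $L(A)$ is generated by an
unambiguous nominal grammar of width at most $5r$.
\end{lemma}
\begin{proof}
We first build a nondeterministic automaton $A'$ which accepts by empty
stack. Its states are $\mathit{start}$, $\mathit{end}$, and the pairs
$(q,e)\in Q\times\{0,1\}$. It begins in state $\mathit{start}$ with a new
symbol $\bot$ on the stack, and first moves to $(q_{\rm in},0)$ with
stack $Z_{\rm in}\bot$. It then simulates $A$. A move which reads a
letter resets $e$ to $0$, an $\eps$-move out of a final state sets $e$ to
$1$, and other moves leave $e$ unchanged. In a state $(q,0)$ with $q$
final, $A'$ may instead pop the top symbol and enter $\mathit{end}$ by an
$\eps$-move. In that state it only pops symbols, without reading.

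A run of $A'$ which reads $w$ and empties the stack must follow $A$ to
the first final configuration at which all of $w$ has been read, and then
enter $\mathit{end}$. Since $A$ is deterministic, there is exactly one
such run if $w\in L(A)$, and none otherwise.

Now apply the classical triple construction. The nonterminals are the
triples $[p,Z,q]$ of two states and a stack symbol of $A'$, and the start
nonterminal is $[\mathit{start},\bot,\mathit{end}]$. For each move from
$(p,Z)$ to $(q_0,Y_1\cdots Y_l)$ reading $a\in\Sigma\cup\{\eps\}$, and
all states $q_1,\ldots,q_l$, there is a rule
\[
  [p,Z,q_l]\to a\ [q_0,Y_1,q_1]\cdots[q_{l-1},Y_l,q_l].
\]
A run from state $p$ with stack $Z$ to state $q$ with empty stack splits
uniquely into its first move and the runs which remove $Y_1,\ldots,Y_l$
in turn. By induction, such runs correspond bijectively to derivations
from $[p,Z,q]$ of the word they read. So the grammar is unambiguous and
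generates $L(A)$.

The rules form an equivariant, orbit-finite set. All names of a move
occur in $(p,a,Z)$, so there are at most $3r$ of them. As $l\leq2$, the
states $q_1,\ldots,q_l$ add at most $2r$ more.
\end{proof}

We use the following result: it is decidable whether two deterministic
pushdown automata over a finite alphabet accept the same language
\cite{senizergues01}, and this can be done in primitive recursive time
\cite{stirling02}.

\begin{theorem}
\label{thm:dpda}
Language equivalence of nominal deterministic pushdown automata is
decidable, in primitive recursive time. More precisely, let $A_1$ and
$A_2$ have the same alphabet and dimension at most $r$, where $r\geq1$,
and let $S$ be a set of $20r$ names. Then
\[
  L(A_1)=L(A_2)\quad\text{if and only if}\quad L(A_1|_S)=L(A_2|_S).
\]
\end{theorem}
\begin{proof}
The forwards direction is immediate. For the backwards direction, apply
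Theorem~\ref{thm:names} with $s=5r$ to the grammars given by
Lemma~\ref{lem:grammar}. Each orbit of states, letters, or stack symbols
contributes at most $(20r)^r$ elements to $A_i|_S$. These automata can
therefore be computed in exponential time and passed to the classical
procedure.
\end{proof}

For fixed $r$ the reduction takes polynomial time. Classical automata are
those of dimension zero, so for every fixed bound on the dimension the
nominal and classical problems are polynomial-time equivalent.

\subsection{Unambiguous automata and grammars}

A {\em register automaton} has finitely many control states and $r$
registers, each of which is empty or holds a name. A letter is a name
together with a label from a finite set. Transitions are guarded by
Boolean combinations of emptiness tests and equalities among the old
register contents, the input name, and the new register contents. In
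particular, names may be guessed. Initial and final configurations are
described by similar formulas. The automaton is {\em unambiguous} if no
word has two accepting runs. The number $r$ is part of the input.

We use two known results. Whether two finite automata without
$\eps$-moves have the same number of accepting runs on every word is
decidable in NC \cite{tzeng96}, and hence in polylogarithmic space.
Emptiness of deterministic register automata is PSPACE-hard
\cite{demri09}.

\begin{theorem}
\label{thm:ura}
Equivalence, inclusion, and universality of unambiguous register automata
are PSPACE-complete.
\end{theorem}
\begin{proof}
An unambiguous register automaton gives an unambiguous nominal grammar
whose nonterminals are its configurations and a start nonterminal $X$.
The rules are $X\to c$ for initial $c$, $c\to a\,c'$ for each step, and
$c\to\eps$ for final $c$. The width is at most $2r+1$.

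Let $S$ have $8r+4$ names. Restricting the configurations and letters to
$S$ gives an unambiguous finite automaton. By Lemma~\ref{lem:support} it
accepts exactly the words of the original language whose names lie in
$S$. By Theorem~\ref{thm:names}, two automata with at most $r$ registers
are equivalent if and only if their restrictions are. The restrictions
have exponential size, and each bit of their descriptions can be computed
in polynomial space. We run the polylogarithmic-space algorithm on them,
recomputing input bits when they are needed. This takes polynomial space.

Universality is a special case of equivalence. For inclusion, the product
of unambiguous automata $A_1$ and $A_2$ is unambiguous, and it is
equivalent to $A_1$ exactly when $L(A_1)\subseteq L(A_2)$. For hardness,
emptiness of a deterministic automaton is an instance of equivalence and
of inclusion, and it becomes an instance of universality after
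complementation.
\end{proof}

Over a finite alphabet it is decidable whether an unambiguous
context-free grammar generates a given regular language \cite{salomaa78}.
This result transfers in the same way.

\begin{theorem}
It is decidable whether an unambiguous nominal grammar generates
$\Sigma^*$, and whether it generates the language of a given unambiguous
register automaton.
\end{theorem}
\begin{proof}
In both cases the second language also has an unambiguous nominal
grammar. Choose $S$ for the two grammars by Theorem~\ref{thm:names}. By
Lemma~\ref{lem:support}, the rules of the first grammar with support in
$S$ form a finite unambiguous grammar for the restriction of its language
to $\Sigma|_S$. The restriction of the second language is effectively
regular, so the classical result applies.
\end{proof}

\subsection{Limits of the bound}
\label{sec:limits}

Theorem~\ref{thm:names} compares weighted numbers of derivations. It does
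not hold for the languages of ambiguous grammars. For any $k$, consider
the words in $\A^k$ in which some name is repeated. This language and
$\A^k$ itself both have grammars of width at most $2$, yet they differ
only on words with $k$ names.

The bound also fails for inclusion of deterministic pushdown automata.
Fix $k$ and consider words $u_1\#v_1\#\cdots u_k\#v_k\#$ with
$u_i,v_i\in\A^*$. Let $A_1$ check that each $v_i$ is the reverse of
$u_i$. Let $A_2$ check that $v_k$ has length one and that, for $i<k$, the
reverse of $v_i$ is $a\,u_{i+1}$ for some name $a$ not occurring in
$u_{i+1}$. Both can be built as deterministic automata of dimension one,
and so can an automaton for the complement of $L(A_2)$. Some words are
accepted by both, and in each of them $u_1$ consists of $k$ distinct
names. Thus $L(A_1)$ is not included in the complement of $L(A_2)$, but
no word with fewer than $k$ names shows this.

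\section{Conclusions and Future Work}
\label{sec:conc}

We have shown that S\'enizergues' theorem extends to automata with names.
This contrasts with the extension to higher types, where Xiao and Sun
have recently reported that tree equivalence of recursion schemes is
undecidable \cite{xiao26}. Our reduction treats the classical procedure
as a black box, so any improvement to it carries over.

Raising was used to relate
nominal and higher-order syntax by Levy and Villaret for unification
\cite{levy12}, and by Gacek for logic programs \cite{gacek10}. Our encoding
resembles the latter translation, though we do not rely on its
correctness theorem. Several ingredients of the proof are borrowed.
The presentation of an orbit by tuples of names
modulo a finite group is standard \cite{bkl14}. The use of linear algebra
for register automata is developed by Boja\'nczyk, Klin, and Moerman
\cite{bkm21}. They bound the length of chains of equivariant subspaces,
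and hence the length of a distinguishing word. We bound only the number
of names, which is what allows a stack.

The case $s=1$ of Lemma~\ref{lem:indep} is also known. It follows from
Tutte's formula for the determinant of the matrix of chromatic joins
\cite{tutte93}. Four names are necessary there, since five points have
$42$ noncrossing partitions but only $41$ partitions with at most three
blocks. It is classical, too, that a noncrossing partition is determined
by its block minima and maxima. We are not aware of an earlier version of
the lemma for several pages, or of its $2$-adic proof.

Our results concern names which are compared for equality with finitely
many stored names at a time. Two extensions are left open. The first is
to ordered names, for which the EXPTIME bound of \cite{bkm21} holds but
our expansion into partitions is unavailable. The second is to pushdown
automata which can require a name to be fresh for the entire input read
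so far, as in \cite{mt12}. Such an automaton can demand arbitrarily many
distinct names without storing any of them, so Theorem~\ref{thm:names}
does not extend to it as stated.

\end{document}
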